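\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\cover}[1]{\widetilde{#1}}

\title[Connecting essential triangulations]{Connecting essential triangulations\\ for all labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalelkar, Schleimer, and Segerman proved that the non-isolated $L$--essential ideal triangulations of a three-manifold are connected via 2-3 and 3-2 moves, provided that the labelling $L$ has infinite image.
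We prove this for every labelling.
We also show that $L$--essential ideal triangulations exist exactly when there are at least four labels.
With five or more labels, adding V-moves connects all of them; with four labels, even 0-2 moves leave infinitely many components.
Finally, among closed manifolds (with one vertex) and cusped hyperbolic manifolds, only $L(4,1)$, $L(5,2)$, $S^2 \times S^1$, and the Gieseking manifold have isolated essential triangulations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs of essential triangulations}

To extract an invariant from a triangulation, one must know how any two admissible triangulations are related.
Throughout, $M$ is a connected compact three-manifold with non-empty boundary, and triangulations are taken up to isotopy.
When there are no side conditions, the answer is due to Matveev~\cite{Matveev}, Piergallini~\cite{Piergallini}, and Amendola~\cite[Section~2]{Amendola}; see also~\cite{RST}.

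\begin{theorem}[Matveev--Piergallini--Amendola]
\label{Thm:MPA}
The manifold $M$ has ideal triangulations.
Any two, each with at least two tetrahedra, are related by 2-3 and 3-2 moves. \qed
\end{theorem}

Geometric applications call for \emph{essential} triangulations, where no edge can be homotoped into $\bdy M$.
Kalelkar, Schleimer, and Segerman~\cite{KSSa, KSSb} study a more general condition.
A \emph{labelling} $L$ is an equivariant function from the set $\Delta_M$ of boundary components of the universal cover to a $\pi_1(M)$--set.
An ideal triangulation is \emph{$L$--essential} if every lifted edge has two different labels at its ends.
The identity labelling gives the essential triangulations.

We write $\TT(M,L)$ for the set of $L$--essential ideal triangulations.
A member is \emph{isolated} if no 2-3 or 3-2 move takes it to another member.
We write $\TT^\circ(M,L)$ for the set of those that are not isolated.
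The following combines \cite[Theorems~3.1 and~6.1]{KSSa} with \cite[Theorem~3.5]{KSSb}.

\begin{theorem}[Kalelkar--Schleimer--Segerman]
\label{Thm:KSS}
Suppose that the image of $L$ is infinite.
Then $\TT(M,L)$ is non-empty and is connected via 2-3, 3-2, 0-2, and 2-0 moves.
For $\TT^\circ(M,L)$ the first two moves suffice. \qed
\end{theorem}

The hypothesis rules out all manifolds with finite fundamental group, all labellings coming from finite covers, and ordinary vertex colourings.
It is used to find a label missing from any given finite part of the triangulation.
When there are finitely many labels, no such label need exist.
Our main result is that the hypothesis can nonetheless be dropped.
(We count the empty set as connected.)

\begin{theorem}
\label{Thm:Main}
Suppose that $L$ is any labelling of $\Delta_M$.
Then any two triangulations in $\TT^\circ(M,L)$ are joined, within that set, by 2-3 and 3-2 moves.
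\end{theorem}

We also find the exact range of the other statements in Theorem~\ref{Thm:KSS}.
Let $|L|$ be the cardinality of the image of $L$.
The V-move is a special 0-2 move; see Definition~\ref{Def:Fan}.

\begin{theorem}
\label{Thm:Count}
Suppose that $L$ is any labelling of $\Delta_M$.
\begin{enumerate}
\item The set $\TT(M,L)$ is non-empty if and only if $|L| \geq 4$.
The set $\TT^\circ(M,L)$ is non-empty if and only if $|L| \geq 5$.
\item If $|L| \geq 5$ then $\TT(M,L)$ is connected via 2-3 moves, V-moves, and their inverses.
\item If $|L| = 4$ then $\TT(M,L)$ has infinitely many components under 2-3, 3-2, 0-2, and 2-0 moves.
\end{enumerate}
\end{theorem}

The closest earlier results with finitely many labels allow the number of vertices to change.
Izmestiev, Klee, and Novik~\cite[Theorem~1.1]{IKN} connect properly coloured triangulations of a closed $d$--manifold, with at least $d+2$ colours, using all bistellar moves.
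Baseilhac and Benedetti~\cite[Proposition~2.10]{BB} connect \emph{quasi-regular} triangulations (where no edge is a loop) using 2-3 and bubble moves.
In a quasi-regular triangulation no tetrahedron is glued to itself.
So, giving each vertex its own label, Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:Five} yield the following.

\begin{corollary}
Suppose that $N$ is a closed, connected three-manifold and that $n \geq 5$.
Then the set of quasi-regular triangulations of $N$ with $n$ vertices is connected via 2-3 and 3-2 moves. \qed
\end{corollary}

\subsection{Isolated triangulations}

For the identity labelling, in the two most common settings, we determine when there are isolated triangulations to exclude.
A one-vertex triangulation of a closed manifold is regarded as an ideal triangulation of the complement of a ball.

\begin{theorem}
\label{Thm:Closed}
Suppose that $N$ is a closed, connected three-manifold.
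The set of essential one-vertex triangulations of $N$ is empty if and only if $N$ is $S^3$, $\mathbb{RP}^3$, or $L(3,1)$.
It fails to be connected via 2-3 and 3-2 moves if and only if $N$ is $L(4,1)$, $L(5,2)$, or $S^2 \times S^1$.
\end{theorem}

\begin{theorem}
\label{Thm:Cusped}
Suppose that the interior of $M$ has a complete hyperbolic metric of finite volume.
Then the set of all essential ideal triangulations of $M$ is connected via 2-3 and 3-2 moves if and only if $M$ is not the Gieseking manifold.
\end{theorem}

Existence in Theorem~\ref{Thm:Closed} was known for infinite fundamental groups~\cite{KSSa} and for some finite ones~\cite[Theorem~8]{HRST}.
In the direction of Theorem~\ref{Thm:Cusped}, Benway~\cite[Proposition~2.1]{Benway} showed that geometric triangulations of orientable manifolds are not isolated.

\subsection{Outline}

We deduce Theorem~\ref{Thm:Main} from Theorem~\ref{Thm:MPA}; we do not use Theorem~\ref{Thm:KSS}.
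As in~\cite{KSSa}, we first build a path that has material vertices, and then remove them.
In that paper each material vertex is joined to a distant ideal vertex.
We instead replace its star by a \emph{block}: a shellable ball with no interior vertices.

In Section~\ref{Sec:Surfaces} we show that such blocks exist.
In Section~\ref{Sec:Fans} we realise certain 0-2 moves by 2-3 and 3-2 moves.
This uses the classical device of coning along a shelling (see~\cite{Lickorish}) and the idea, from~\cite{KSSb}, of fetching a label from far away.
However, we only ever need a label different from four given ones.
Section~\ref{Sec:Blocks} contains the main step: the choice of block does not matter, even if every label appears on its boundary.
We prove Theorem~\ref{Thm:Main} in Section~\ref{Sec:Material}.
Sections~\ref{Sec:Four} and~\ref{Sec:Isolated} deal with four labels and with isolated triangulations.

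\section{Background}

\subsection{Triangulations and labels}

Collapse each component of $\bdy M$ to a point.
A \emph{triangulation} $\calT$ of $M$ presents the resulting space as finitely many tetrahedra with faces glued in pairs, so that the collapsed points are vertices.
These vertices are \emph{ideal} and any others are \emph{material}.
We call $\calT$ \emph{ideal} if all of its vertices are.
We write $\cover{\calT}$ for the induced triangulation of the universal cover of $M$.

Fix a labelling $L$.
For each material vertex $v$ we introduce one new label and give it to all lifts of $v$.
We call $\calT$ \emph{$L$--essential} if each edge of $\cover{\calT}$ has two different labels at its ends.
Unless we say otherwise, all triangulations are $L$--essential, including those in the middle of a sequence of moves.

\begin{definition}
A face of $\calT$ is \emph{five-labelled} if the two tetrahedra of $\cover{\calT}$ meeting along a lift of it carry five labels.
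(Otherwise they carry the same four.)
It is \emph{cyclic} if it has the same tetrahedron of $\calT$ on both sides.
It is \emph{$L$--flippable} if it is five-labelled and not cyclic.
\end{definition}

A face admits a 2-3 move exactly when it is $L$--flippable.
The faces around the edge of a 3-2 move are $L$--flippable.
So $\calT$ is isolated exactly when it has no $L$--flippable face.
The next observation is from~\cite[Section~3]{KSSb}.

\begin{lemma}
\label{Lem:Five}
If $|L| \geq 5$ then every triangulation has a five-labelled face.
\end{lemma}

\begin{proof}
Otherwise adjacent tetrahedra of $\cover{\calT}$, and hence all of its tetrahedra, carry the same four labels.
\end{proof}

\subsection{Blocks}

A triangulated surface or three-ball, not necessarily simplicial, is \emph{coloured} if its vertices have colours and the ends of each edge have different colours.
Its simplices are then embedded; we name them by their vertices when this causes no confusion.
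An edge $ab$ of a coloured surface, lying between triangles $abc$ and $abd$, is \emph{flippable} if $c$ and $d$ have different colours.
The \emph{flip} replaces $ab$ by $cd$.

\begin{definition}
Suppose that $A$ is a coloured ball.
To \emph{stack} a tetrahedron is to glue it to one triangle of $\bdy A$, giving the new vertex a colour not on that triangle.
To \emph{layer} a tetrahedron is to glue it to the two triangles at a flippable edge of $\bdy A$; this flips the edge.

A \emph{block} is a coloured ball built from one tetrahedron by stacking and layering.
It is \emph{rooted} at a boundary triangle $\tau$ if it can be built starting from the tetrahedron containing $\tau$.
It is \emph{fully rooted} if it is rooted at every boundary triangle.
A \emph{filling} of a coloured two-sphere $S$ is a block whose boundary is identified with $S$, preserving colours.
\end{definition}

\begin{definition}
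An \emph{occurrence} of a coloured ball $A$ in $\calT$ identifies the tetrahedra of $A$ with distinct tetrahedra of $\calT$, respecting the gluings of $A$.
We require that, after lifting $A$ to $\cover{\calT}$, two vertices have equal colours exactly when they have equal labels.
\end{definition}

Cells of $\bdy A$ may well be identified with each other in $\calT$.
Replacing an occurrence of $A$ by a filling of $\bdy A$ preserves $L$--essentiality.
By the Alexander trick, the result is well defined up to isotopy.

\subsection{Moves}

To attach a \emph{pillow} across a flippable edge of $\bdy A$, layer a tetrahedron across that edge, and then layer a second, \emph{outer}, tetrahedron across the new edge.
This leaves $\bdy A$ unchanged.

\begin{definition}
\label{Def:Fan}
A \emph{fan} is a coloured join $ab * P$ of an edge with a path $P = x_0 x_1 \cdots x_m$, where $m \geq 1$.
Its \emph{ends} are the triangles $abx_0$ and $abx_m$.
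Suppose that $x_0$ and $x_m$ have different colours.
A \emph{fan move} replaces an occurrence of the fan by the fan with a pillow attached across $ab$.
When $m = 1$ this is Matveev's \emph{V-move}.
\end{definition}

We write $\calT \sim \calT'$ if the two are connected by 2-3 and 3-2 moves.
We write $\calT \approx \calT'$ if they are connected by these together with V-moves and their inverses.

\begin{remark}
\label{Rem:Basic}
We use the following facts repeatedly.
\begin{enumerate}
\item The tetrahedra around a boundary edge of a coloured ball are distinct.
So attaching a pillow to any coloured ball is a fan move.
\item A V-move turns a tetrahedron into a chain of three, with two of the original faces at each end of the chain.
Opposite edges give the same move.
Any two faces of the tetrahedron can be \emph{separated} by a V-move.
In particular, a V-move makes a given five-labelled cyclic face $L$--flippable.
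\item Fans, fans with their pillows, and both sides of the 2-3 move are fully rooted blocks.
The only case needing comment is a root on the outer tetrahedron of the pillow.
Here we layer the inner tetrahedron, stack all but the last tetrahedron of the fan, and layer the last.
\end{enumerate}
\end{remark}

\section{Coloured polygons and spheres}
\label{Sec:Surfaces}

In a \emph{coloured polygon} consecutive corners have different colours.
We triangulate it using only diagonals whose ends have different colours.
An \emph{ear} of a triangulation is a corner that meets no diagonal.
If there are at least four corners then there are two non-adjacent ears.

\begin{lemma}
\label{Lem:Polygon}
A coloured polygon with at least three colours has a triangulation.
If it has at least four colours then its triangulations are connected by flips.
\end{lemma}

\begin{proof}
Suppose first that some corner $x$ is the only one of its colour.
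Then the diagonals from $x$ form a triangulation.
In any other triangulation some triangle at $x$ has a diagonal opposite $x$.
Flipping this increases the degree of $x$.
Both statements follow.

Suppose instead that every colour is repeated.
We induct on the number of corners.
As there are at least three colours, some corner has neighbours of different colours.
Cutting it off loses no colour, which gives the first statement.
For the second, there are at least eight corners.
So two given triangulations have ears $x$ and $y$, respectively, that are equal or non-adjacent.
By induction the triangulations with an ear at $x$ are connected by flips, as are those with an ear at $y$.
Cutting off both corners leaves at least three colours, so some triangulation has both ears.
\end{proof}

\begin{lemma}
\label{Lem:Fetch}
Suppose that $E$ is a coloured sphere or disk.
Suppose that $Z$ is a non-empty set of triangles that misses some colour of $E$.
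Then, after flips not involving $Z$, some triangle of $Z$ shares an edge with a triangle having a colour missing from $Z$.
This edge is flippable.
\end{lemma}

\begin{proof}
Take a shortest sequence of adjacent triangles $\rho_0, \ldots, \rho_k$ where $\rho_0$ is in $Z$ and $\rho_k$ has a colour missing from $Z$.
If $k > 1$, flip the edge between $\rho_{k-1}$ and $\rho_k$.
Both new triangles have the missing colour, so $k$ decreases.
\end{proof}

\begin{definition}
A vertex of a coloured surface is \emph{rich} if its neighbours have at least three colours.
Suppose that $x$ is a rich vertex of a sphere $S$, and that $D$ is a triangulation of its link polygon.
We write $S_D$ for the sphere obtained by replacing the star of $x$ with $D$.
\end{definition}

Note that a vertex of degree three in a sphere is rich, as are its neighbours.

\begin{lemma}
\label{Lem:Rich}
\leavevmode
\begin{enumerate}
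\item In a sphere or disk with at least four colours, any vertex can be made rich by flips.
\item Suppose that $x$ is rich in $S$ and that $\sigma$ is a triangle of $D$.
Flipping the edges from $x$ to the corners not in $\sigma$, in a suitable order, reduces the link of $x$ to $\bdy\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if the vertex is not rich, apply Lemma~\ref{Lem:Fetch} to its star and flip the resulting edge.
For (2), if $D \neq \sigma$ then $D$ has an ear $u$ that is not a corner of $\sigma$.
Flip $xu$ and induct.
\end{proof}

\begin{lemma}
\label{Lem:Fill}
Every coloured sphere $S$ with at least four colours has a filling.
\end{lemma}

\begin{proof}
By layering, we are free to change $S$ by flips.
By Lemmas~\ref{Lem:Polygon} and~\ref{Lem:Rich} we may give any chosen vertex $x$ degree three.
If $S$ has four vertices then it has four triangles, and it now bounds a tetrahedron.
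Otherwise choose $x$ so that the other vertices still have at least four colours.
Replace the star of $x$ by a triangle, fill the resulting sphere by induction, and stack on that triangle.
\end{proof}

\section{Fan moves and V-moves}
\label{Sec:Fans}

\subsection{Coning from a fifth label}

\begin{lemma}
\label{Lem:Cone}
Suppose that $A$ is a block.
Stack a tetrahedron $w\tau$ on a triangle $\tau$ of $\bdy A$, where the colour of $w$ does not appear in $A$.
Then 2-3 moves, fan moves, and their inverses turn $A \cup w\tau$ into the cone $w * (\bdy A - \tau)$.
If $A$ is rooted at $\tau$ then 2-3 and 3-2 moves suffice.
\end{lemma}

\begin{proof}
If $A$ is one tetrahedron then this is a 2-3 move.
Otherwise write $A = A_0 \cup t$, where $t$ is added last, and induct.

Suppose that $\tau$ lies in $\bdy A_0$.
By induction we reach $w * (\bdy A_0 - \tau) \cup t$.
We finish with a 2-3 move if $t$ was stacked, and with a 3-2 move if $t$ was layered.
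For a block built from the root $\tau$, only this case arises.

Suppose instead that $\tau$ lies in $t$.
A 2-3 move across $\tau$ gives $A_0 \cup w * (\bdy t - \tau)$.
If $t$ was stacked on $\sigma$, then applying the induction hypothesis to $A_0 \cup w\sigma$ gives the desired cone.
So suppose that $t = abcd$ was layered on $abc$ and $abd$, and that $\tau = acd$.
Apply the induction hypothesis to $A_0 \cup wabc$.
The result has two tetrahedra $wabd$, one from each of the cones $w * (\bdy A_0 - abc)$ and $w * (\bdy t - \tau)$.
These are glued to each other along $wab$ and $abd$, so they form a pillow.
Flattening it gives $w * (\bdy A - \tau)$.
This is an inverse fan move: the fan is the cone from $w$ on the triangles of $\bdy A_0 - abd$ that contain $d$.
\end{proof}

Suppose that a block $A$ occurs in $\calT$.
We call a face \emph{available} for $A$ if it is $L$--flippable and at least one of its two tetrahedra is outside of $A$.

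\begin{lemma}
\label{Lem:Available}
Suppose that $A$ and $A'$ fill the same sphere, which has exactly four colours.
Suppose that $A$ occurs in $\calT$ with an available face.
Let $\calT'$ be the result of replacing $A$ by $A'$.
Then $\calT$ and $\calT'$ are connected by 2-3 moves, fan moves, and their inverses.
If $A$ and $A'$ are fully rooted then $\calT \sim \calT'$.
\end{lemma}

\begin{proof}
Take a shortest path $t_0, \ldots, t_k$ in the dual graph of $\calT$ that starts in $A$ and whose last step crosses an available face.
Suppose that $k > 1$.
By minimality, $t_1, \ldots, t_k$ are distinct and lie outside of $A$.
Also, the face crossed between $t_{k-2}$ and $t_{k-1}$ is not five-labelled.
The 2-3 move on $t_{k-1} \cup t_k$ puts a fifth label behind that face, making it available.
So, after moves outside of $A$, we have $k = 1$.
We make the same moves in $\calT'$.

Now a tetrahedron $w\tau$ outside of $A$ is glued to a triangle $\tau$ of $\bdy A$, and $w$ has a fifth label.
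Lemma~\ref{Lem:Cone} takes $A \cup w\tau$ and $A' \cup w\tau$ to the same cone.
\end{proof}

\subsection{Realising fan moves}

\begin{lemma}
\label{Lem:Fan}
Suppose that a fan move takes $\calT$ to $\calT'$.
\begin{enumerate}
\item If it is a V-move and $\calT$ is not isolated then $\calT \sim \calT'$.
\item If neither $\calT$ nor $\calT'$ is isolated then $\calT \sim \calT'$.
\item If $|L| \geq 5$ then $\calT \approx \calT'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A = ab * P$ be the fan, and let $A'$ be $A$ with its pillow.
Both are fully rooted.
If $A$ is one tetrahedron then every $L$--flippable face is available.
So Lemma~\ref{Lem:Available} gives (1).

Suppose that $P$ has at least three colours.
Close it up with a side $x_0 x_m$ and triangulate the resulting polygon.
Some ear $x_i$ is neither $x_0$ nor $x_m$.
The 2-3 move across $abx_i$, made in both $\calT$ and $\calT'$, removes $x_i$ from $P$.
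Continuing with the rest of the triangulated polygon, we reach a pair of non-isolated triangulations related by a V-move.
So $\calT \sim \calT'$ by (1).

Suppose instead that $P$ has two colours.
In both $\calT$ and $\calT'$, attach a pillow to each tetrahedron $abx_ix_{i+1}$ across $x_ix_{i+1}$.
These are V-moves; in the situation of (2) they are realised by (1).
Now the only triangles of $\bdy A'$ that can be glued to each other are the two ends.
In $A'$ these both lie on the outer tetrahedron, so such a gluing is cyclic.
Hence every $L$--flippable face of $\calT'$ is available for $A'$, and Lemma~\ref{Lem:Available} gives (2).

For (3), take a five-labelled face $\phi$ of $\calT'$.
If $\phi$ has a side outside of $A'$ then it is available, perhaps after a V-move outside of $A'$, and we are done.
This proves (3) for all fan moves whose ends are not glued to each other.
In the remaining case $\phi$ is the result of gluing $abx_0$ to $abx_m$.
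Attach a pillow to each of $A$ and $A'$ across $ax_0$.
These are fan moves with ends $abx_0$ and $ax_0x_1$, so they are of the kind already dealt with.
Now $\phi$ has the new pillow on exactly one side, so it is available.
\end{proof}

\subsection{Removing V-moves}

\begin{proposition}
\label{Prop:NoV}
Suppose that $|L| \geq 5$.
Suppose that $\calT \approx \calT'$ and that neither is isolated.
Then $\calT \sim \calT'$.
\end{proposition}

\begin{proof}
Suppose that V-moves take $\calU$ to $\calU_1$ and to $\calU_2$, where $\calU_2$ is not isolated.
We claim that some V-move takes $\calU_1$ to a non-isolated $\calU_{12}$ with $\calU_{12} \sim \calU_2$.

If the two moves act on different tetrahedra, perform both and use Lemma~\ref{Lem:Fan}(1).
Suppose that both act on $t$.
Let $\phi$ be an $L$--flippable face of $\calU_2$; it comes from a face of $\calU$.
The first move attaches a pillow to $t$ across either of two opposite edges.
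Choose the edge so that the pillow does not cover both sides of $\phi$.
Form $\calU_{12}$ by applying the second move to $t$, beneath this pillow.
Then $\phi$ is $L$--flippable in $\calU_{12}$.
Also, $\calU_{12}$ is obtained from $\calU_2$ by attaching a pillow.
Lemma~\ref{Lem:Fan}(2) now proves the claim.

By Lemma~\ref{Lem:Five} and Remark~\ref{Rem:Basic}(2), every $\calU$ has a V-move with a non-isolated result $\calU_2$.
Let $\Phi(\calU)$ be the $\sim$--class of $\calU_2$.
This is well defined: if $\calU_1$ is another choice then $\calU_1 \sim \calU_{12} \sim \calU_2$.
The claim also shows that $\Phi$ is unchanged by any V-move.
By Lemma~\ref{Lem:Fan}(1), if $\calU$ is not isolated then $\Phi(\calU)$ is the class of $\calU$.
So $\Phi$ is unchanged by 2-3 moves as well, and the proposition follows.
\end{proof}

\section{Replacing blocks}
\label{Sec:Blocks}

In this section we assume that $|L| \geq 5$.
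For fillings $A$ and $A'$ of one sphere, write $A \approx A'$ if replacing any occurrence of $A$ by $A'$, in any triangulation, preserves the $\approx$--class.
This equivalence relation is preserved by stacking and layering.
By Lemma~\ref{Lem:Fan}(3), attaching a pillow does not change the class of a filling.
It follows that we may \emph{cancel} a layered tetrahedron $t$: if $A \cup t \approx A' \cup t$ then $A \approx A'$.

\begin{proposition}
\label{Prop:Blocks}
Suppose that $A$ and $A'$ are fillings of a coloured sphere $S$.
Then $A \approx A'$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Four colours}

Suppose that $S$ has exactly four colours and that $A$ occurs in $\calT$.
Let $\phi$ be a five-labelled face.
If $\phi$ has a side outside of $A$ then it is available, perhaps after a V-move.
Lemmas~\ref{Lem:Available} and~\ref{Lem:Fan}(3) then apply.

Otherwise $\phi$ is the image of a triangle $\tau$ of $S$.
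By Lemma~\ref{Lem:Fetch} there is a sequence of flips of $S$, the last of which involves $\tau$.
Let $W$ be the corresponding layered tetrahedra, and let $\overline{W}$ be those for the reversed sequence.
Inserting pillows, each in the middle of the previous one, turns $A$ into $A \cup W \cup \overline{W}$, and likewise for $A'$.
Now $\phi$ is still five-labelled and has a side in $\overline{W}$.
So the previous paragraph lets us replace $A \cup W$ by $A' \cup W$.

\subsection{Five or more colours}

We now induct on the number of vertices.
Suppose that $S$ has at least five colours.
Suppose that $x$ is rich and that $D$ triangulates its link.
Then $S_D$ has fewer vertices and at least four colours.
So it has a filling $F(S_D)$, unique up to $\approx$.
Set
\[
F(S; x, D) = F(S_D) \cup (x * D).
\]
This is a filling of $S$: stack one tetrahedron of $x * D$ and layer the others.

Suppose that layering $t$ flips $S$ to $S'$, and that $x$ is not an end of the flipped edge.
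Then
\begin{equation}
\label{Eqn:Flip}
F(S; x, D) \cup t \approx F(S'; x, D^+).
\end{equation}
If the flip misses the star of $x$ then $D^+ = D$, and we regard $t$ as layered on $F(S_D)$.
Otherwise $t = x\rho$ for a triangle $\rho$ next to the star, and $D^+ = D \cup \rho$.

\begin{claim}
The class of $F(S; x, D)$ does not depend on $D$.
\end{claim}

\begin{proof}
Suppose that the link has at least four colours.
By Lemma~\ref{Lem:Polygon} we may assume that layering one tetrahedron $s$ flips $D$ to $D'$.
Take $F(S_{D'}) = F(S_D) \cup s$.
A 3-2 move turns $s \cup (x * D')$ into $x * D$, as required.

Suppose that the link has three colours.
Then the star of $x$ misses a colour of $S$.
By Lemma~\ref{Lem:Fetch}, flips of edges not meeting $x$ give the link a fourth colour.
Apply \eqref{Eqn:Flip} to these flips, use the first case, and cancel.
\end{proof}

We now write $F(S; x)$.
For any flip with $x$ rich in both $S$ and $S'$ we have
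\begin{equation}
\label{Eqn:Rich}
F(S; x) \cup t \approx F(S'; x).
\end{equation}
Indeed, \eqref{Eqn:Flip} applies either to the flip or to its inverse; in the latter case we remove a pillow.

\begin{claim}
\label{Clm:Vertex}
If $x$ and $y$ are rich then $F(S; x) \approx F(S; y)$.
\end{claim}

\begin{proof}
By \eqref{Eqn:Rich} and cancellation, we may make any flips that keep $x$ and $y$ rich.
In particular, by Lemma~\ref{Lem:Rich}(2) we may give $x$ degree three without changing whether it is adjacent to $y$.
To do so we choose $\sigma$ to contain $y$ when possible; then $y$ loses no neighbours.

\smallskip
\noindent\emph{Case 1: $x$ and $y$ are not adjacent, and the other vertices have at least four colours.}
Replace the two stars by triangulations $D$ and $D'$, and let $B$ fill the resulting sphere.
Both sides of the claim are represented by $B \cup (x * D) \cup (y * D')$.

\smallskip
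\noindent\emph{Case 2: one of the two, say $y$, has the same colour as another vertex $z$.}
If $x$ and $y$ are not adjacent then Case~1 applies.
So suppose that $x$ has degree three and is adjacent to $y$.
Then $z$ is not in the closed star of $x$.
The disk complementary to this star has at least four colours.
Make $z$ rich by flips in that disk; $x$ and $y$ stay rich.
Now $z$ is adjacent to neither $x$ nor $y$.
Deleting either pair $\{x, z\}$ or $\{y, z\}$ loses at most one colour.
So Case~1 gives $F(S; x) \approx F(S; z) \approx F(S; y)$.

\smallskip
\noindent\emph{Case 3: each of $x$ and $y$ is the only vertex of its colour.}
Give $x$ degree three.
Form $S_1$ by replacing its star with a triangle $\tau$.
We next give $y$ degree three in $S_1$, by flips not involving $\tau$.
If $y$ is not in $\tau$ this is Lemma~\ref{Lem:Rich}(2).
If $\tau = ypq$, first make $y$ rich in the disk $S_1 - \tau$, and then use Lemma~\ref{Lem:Rich}(2) with $\sigma$ containing the side $pq$.
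Throughout, $x$ and $y$ stay rich in $S$.
Form $S_2$ from $S_1$ by replacing the star of $y$ with the triangle $\sigma$.

Suppose that $S_2$ has three colours and more than three vertices.
Then some vertex $z$ of $\sigma$ has a repeated colour.
It is rich in $S$, being adjacent to $y$ and to the rest of $\sigma$.
We apply Case~2 to $\{x, z\}$ and to $\{y, z\}$.

Otherwise either $S_2$ has a filling $B$, or it is a doubled triangle, in which case we let $B$ be that triangle.
If $y$ is not in $\tau$ then both sides of the claim are represented by $B \cup x\tau \cup y\sigma$.
If $\tau = ypq$ and $\sigma = pqr$ then the link of $y$ in $S$ is the square $pxqr$.
As $x$ has its own colour, we may triangulate this using $xr$.
Thus
\begin{align*}
F(S; x) &\approx B \cup ypqr \cup xypq, \\
F(S; y) &\approx B \cup xpqr \cup xyrp \cup xyrq.
\end{align*}
These differ by the 2-3 move across $ypq$.
\end{proof}

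\begin{claim}
\label{Clm:Common}
If a flip takes $S$ to $S'$ then some vertex is rich in both.
\end{claim}

\begin{proof}
Suppose that $ab$ is flipped to $cd$.
Then $a$ is rich in $S$ and $c$ is rich in $S'$.
Let $acz$ be the triangle meeting $abc$ along $ac$; it lies in both spheres.
If $z$ and $d$ have different colours then $a$ is rich in $S'$, having neighbours $c$, $d$, and $z$.
If not, then $c$ is rich in $S$, having neighbours $a$, $b$, and $z$.
\end{proof}

Let $F(S)$ be the common class given by Claim~\ref{Clm:Vertex}.
By Claim~\ref{Clm:Common} and \eqref{Eqn:Rich} we have $F(S) \cup t \approx F(S')$ for every flip.
Now suppose that $A$ fills $S$.
Let $A_1$ be the block reached just after the last stacking, which adds the vertex $x$ say.
Then $A_1$ represents $F(\bdy A_1; x)$.
All later tetrahedra are layered, so $A \approx F(S)$.
This proves Proposition~\ref{Prop:Blocks}. \qed

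\section{Material vertices}
\label{Sec:Material}

\subsection{Adding material vertices}

\begin{lemma}
\label{Lem:Star}
Suppose that $B$ occurs in $\calT$.
Suppose that $B$ is a block, or a shellable simplicial ball whose interior vertices are material.
Then a 1-4 move on the first tetrahedron of $B$, followed by 2-3, 3-2, and 4-1 moves, replaces $B$ with the cone on $\bdy B$ from a new material vertex.
For a block there are no 4-1 moves.
\end{lemma}

\begin{proof}
Absorb the tetrahedra into the cone in order.
One that meets its predecessors in one, two, or three faces is absorbed by a 2-3, 3-2, or 4-1 move respectively.
Each new edge has exactly one end at the new vertex, so its ends have different labels.
\end{proof}

We give names to material vertices and follow these through moves.
Let $\calT^{w}$ denote a result of a 1-4 move on $\calT$ with new vertex $w$.

\begin{lemma}
\label{Lem:Stabilise}
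Suppose that $\calT$ and $\calT'$ lie in $\TT^\circ(M,L)$.
Then $\calT^{w_1 \cdots w_k} \sim (\calT')^{w_1 \cdots w_k}$ for some $k$, by moves respecting the names.
\end{lemma}

\begin{proof}
We first connect $\calT$ to $\calT'$ allowing 1-4 and 4-1 moves.
Theorem~\ref{Thm:MPA} gives a path $\calT = \calT_0, \ldots, \calT_n = \calT'$ of ideal triangulations, which need not be $L$--essential.
Their barycentric subdivisions are $L$--essential, since each edge joins barycentres of cells of different dimensions.
The barycentric subdivision of a shellable complex is shellable~\cite[Theorem~5.1]{Bjorner}.
So the subdivisions of $\calT_i$ and $\calT_{i+1}$ differ by exchanging two shellable balls with the same boundary.
Lemma~\ref{Lem:Star} connects them.

To pass from $\calT$ to its subdivision, we perform stellar subdivisions on its tetrahedra, then its faces, and then its edges.
After the first round each tetrahedron has just one original face; after the second each has just one original edge.
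So each star in turn is an occurrence of a block, and Lemma~\ref{Lem:Star} applies.
We treat $\calT'$ in the same way.

We now move the 1-4 and 4-1 moves to the ends of the path.
Lemma~\ref{Lem:Star} gives the following.
\begin{itemize}
\item The $\sim$--class of $\calU^w$ does not depend on the tetrahedron used.
For adjacent tetrahedra, both choices lead to the cone on the boundary of their union.
\item If $\calU \sim \calU'$ then $\calU^w \sim (\calU')^w$.
For a single move, both lead to the cone on the boundary of the bipyramid.
\item We have $\calU^{vw} \sim \calU^{wv}$.
Indeed, place $v$ in $abcd$, and replace the three tetrahedra around $va$ with a cone from $w$.
The result is also obtained by placing $w$ in $abcd$ and then $v$ in $wbcd$.
\end{itemize}
Let $w_1, \ldots, w_k$ be all of the material vertices created along our path.
To each triangulation of the path add, by 1-4 moves, those $w_i$ that it lacks.
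By the three facts above, the results all lie in one $\sim$--class.
\end{proof}

\subsection{Removing a material vertex}
\label{Sec:Remove}

Suppose that $|L| \geq 4$ and that $v$ is a material vertex of $\calU$.
No tetrahedron meets $v$ twice.
So the star of $v$ is an occurrence of a cone $v * S$, where the link $S$ is a coloured sphere.
If $S$ has at least four colours then we \emph{remove} $v$ by replacing its star with a filling of $S$, given by Lemma~\ref{Lem:Fill}.

Suppose that $S$ has three colours.
Call a triangle $\tau$ of $S$ an \emph{exit} if the tetrahedron $t_\tau$ on its far side does not contain $v$.
There is an exit.
For otherwise the stars of the lifts of $v$ make up $\cover{\calU}$, and adjacent stars have the same three labels on their links, giving $|L| \leq 3$.
In this case we \emph{remove $v$ via $\tau$} by first making the 2-3 move across an exit $\tau$, which gives the link a fourth colour.
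The effect is to replace $(v * S) \cup_\tau t_\tau$ with a filling of its boundary.

\begin{proposition}
\label{Prop:Remove}
Suppose that $|L| \geq 5$.
Then the $\approx$--class $\Psi_v(\calU)$ obtained by removing $v$ does not depend on the choices made.
If $\calU \sim \calU'$ then $\Psi_v(\calU) = \Psi_v(\calU')$.
\end{proposition}

\begin{proof}
The choice of filling does not matter, by Proposition~\ref{Prop:Blocks}.

Suppose that a 2-3 move takes $\calU$ to $\calU'$, and that the links $S$ and $S'$ of $v$ both have at least four colours.
If $v$ is not a vertex of the bipyramid then the move commutes with removing $v$.
If $v$ is an apex then the new star is a retriangulation of the old star with a tetrahedron $t$ stacked on it.
Fill $S$ with some $A$, and fill $S'$ with $A \cup t$; the two results are equal.
If $v$ is on the equator then the old star is a retriangulation of the new star with a tetrahedron $t$ layered on it.
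Fill $S'$ with some $A'$, and fill $S$ with $A' \cup t$; again the results are equal.

Now suppose that $S$ has three colours, and fix an exit $\tau$.
Consider a 2-3, 3-2, or V-move on tetrahedra not containing $v$, replacing a block $B$ by $B'$.
We claim that it does not change the class obtained by removing $v$ via $\tau$.
This is clear if $t_\tau$ is not in $B$.
Otherwise $\tau$ lies in $\bdy B$, and both $B$ and $B'$ are rooted there.
After removing $v$, we can therefore add the other tetrahedra of $B$ to the filling by stacking and layering.
This gives a filling of the boundary of $(v * S) \cup_\tau B$.
Doing the same with $B'$ gives another filling of that sphere, so Proposition~\ref{Prop:Blocks} proves the claim.

Suppose that $\tau'$ is a second exit.
By the claim we may use a V-move to arrange that $t_\tau \neq t_{\tau'}$.
The 2-3 moves across $\tau$ and $\tau'$ then commute, and after either one the link has four colours.
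By the second paragraph of the proof, $\tau$ and $\tau'$ give the same class.

It remains to consider a 2-3 move for which $S$ or $S'$ has three colours.
If it does not involve $v$ then the claim applies.
If it does then it is the move across an exit of $S$, and $\Psi_v(\calU) = \Psi_v(\calU')$ by definition.
\end{proof}

\subsection{Connectivity and existence}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that $\calT$ and $\calT'$ lie in $\TT^\circ(M,L)$.
Then $|L| \geq 5$.
Set $\calU_j = \calT^{w_1 \cdots w_j}$ and $\calU'_j = (\calT')^{w_1 \cdots w_j}$.
None of these is isolated, as the faces created by a 1-4 move are $L$--flippable.
Lemma~\ref{Lem:Stabilise} gives $\calU_k \sim \calU'_k$.

Suppose that $\calU_j \sim \calU'_j$ with $j > 0$.
Remove $w_j$ from each, filling its link with a single tetrahedron.
Proposition~\ref{Prop:Remove} gives $\calU_{j-1} \approx \calU'_{j-1}$.
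Proposition~\ref{Prop:NoV} improves this to $\calU_{j-1} \sim \calU'_{j-1}$.
By induction $\calT \sim \calT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Count}(1) and (2)]
A tetrahedron needs four labels and an $L$--flippable face needs five.
If $|L| \geq 4$, take the barycentric subdivision of any ideal triangulation and remove its material vertices as in Section~\ref{Sec:Remove}.
This gives a member of $\TT(M,L)$.
If $|L| \geq 5$ then, by Lemma~\ref{Lem:Five} and Remark~\ref{Rem:Basic}(2), every isolated member is one V-move away from $\TT^\circ(M,L)$.
Now apply Theorem~\ref{Thm:Main}.
\end{proof}

When $M$ is a closed manifold minus four balls, each with its own label, the existence statement is Pezzana's theorem on contracted triangulations~\cite{Pezzana}.

\section{Four labels}
\label{Sec:Four}

\begin{lemma}
\label{Lem:Rigid}
There are arbitrarily large triangulations of $S^3$ with four vertices, no loops, and no edges of degree two.
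\end{lemma}

\begin{proof}
Take a genus two splitting $S^3 = H \cup_\Sigma H'$.
Let $\alpha$ be three disjoint non-separating disks cutting $H$ into two balls.
Choose $\beta$ in $H'$ likewise.
Some homeomorphism of $H'$ is pseudo-Anosov on $\Sigma$~\cite{FL}.
Its powers move any curve arbitrarily far in the curve graph~\cite[Proposition~4.6]{MM}.
Apply a high power to $\beta$, and put $\bdy\alpha$ and $\bdy\beta$ in minimal position.
These curves now cut $\Sigma$ into disks, none a bigon, and each curve has as many crossings as we like.
The triangulation dual to $\Sigma \cup \alpha \cup \beta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Count}(3)]
With four labels there are no 2-3 or 3-2 moves.
We construct an unbounded invariant of 0-2 moves.

Lift $\calT$ to the finite cover given by the kernel of the action of $\pi_1(M)$ on the four labels.
Let $\Gamma$ be the dual graph of this lift.
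Colour each edge of $\Gamma$ by the label missing from its dual face.
Each node then meets one edge of each colour, and there are no loops.
If two nodes of such a graph are joined by at least two edges, we may \emph{cancel} them: delete them and the edges between them, and join the loose edges of equal colour.
(This is dipole cancellation~\cite{FG}, without any topological side condition.)
A 0-2 move inserts two tetrahedra glued along two faces.
So it is undone by cancellations in $\Gamma$, one for each of its lifts.

Cancellations of disjoint pairs commute.
If distinct pairs $\{p,q\}$ and $\{q,r\}$ can be cancelled, then they use complementary pairs of colours.
Either cancellation replaces $p$, $q$, and $r$ by a single node, with isomorphic results.
By induction on the number of nodes, all maximal sequences of cancellations end at isomorphic graphs.
The number $\mu(\calT)$ of nodes in this final graph is thus invariant under 0-2 and 2-0 moves.

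Let $X$ be as in Lemma~\ref{Lem:Rigid}, with $n$ tetrahedra.
No two of them share two faces, as this would give an edge of degree two.
Deleting one leaves a coloured ball with the boundary of a tetrahedron and with no interior vertices.
Replace a tetrahedron of some $\calT \in \TT(M,L)$ by this ball, obtaining $\calT_X \in \TT(M,L)$.

A lift of the ball gives a set $Y$ of $n-1$ nodes, no two joined by more than one edge.
Exactly four edges leave $Y$; they have different colours and leave from different nodes.
So no node of $Y$ can be cancelled.
These properties survive cancellations elsewhere, which only join edges of equal colour.
Hence $\mu(\calT_X) \geq n - 1$.
\end{proof}

\section{Isolated triangulations}
\label{Sec:Isolated}

In this section $L$ is the identity labelling.

\begin{lemma}
\label{Lem:Orbit}
Suppose that $\calT$ is isolated.
Then the vertex sets of the tetrahedra of $\cover{\calT}$ form a single $\pi_1(M)$--orbit.
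\end{lemma}

\begin{proof}
Any two tetrahedra of $\calT$ are joined by a path crossing only non-cyclic faces.
None of these faces is five-labelled.
\end{proof}

\subsection{Cusped manifolds}

\begin{proof}[Proof of Theorem~\ref{Thm:Cusped}]
Suppose that $\calT$ is essential and isolated.
Straighten its tetrahedra to (possibly flat) geodesic ideal tetrahedra.
The resulting map of the interior of $M$ to itself is properly homotopic to the identity, so it is onto.
By Lemma~\ref{Lem:Orbit} its image is the projection of a single geodesic ideal tetrahedron.
So the volume of $M$ is at most that of the regular ideal tetrahedron.
Adams~\cite{Adams} proved that the Gieseking manifold is the only such cusped manifold.
For all others, Theorem~\ref{Thm:Main} applies to the whole of $\TT(M,L)$.
The one-tetrahedron triangulation of the Gieseking manifold is essential and isolated, and a V-move gives a second essential triangulation.
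\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem~\ref{Thm:Closed}]
The group $G = \pi_1(N)$ acts freely and transitively on the labels.
By geometrisation, $|G| \leq 3$ exactly for $S^3$, $\mathbb{RP}^3$, and $L(3,1)$, while $|G| = 4$ exactly for $L(4,1)$.
Theorem~\ref{Thm:Count} deals with these cases and with existence.
The quotient of the boundary of the four-simplex by a five-cycle is an essential one-tetrahedron triangulation of $L(5,2)$, and so is isolated.
An isolated essential triangulation of $S^2 \times S^1$ is given in~\cite[Section~2]{KSSb}.
By Theorem~\ref{Thm:Main}, it remains to show that if $|G| \geq 5$ and $\calT$ is isolated, then $N$ is one of these two manifolds.

By Lemma~\ref{Lem:Five} there is a cyclic face.
So some $g \in G$ takes one face $abc$ of a tetrahedron of $\cover{\calT}$ to another, $abd$.
Since $g$ has no fixed point, it fixes no vertex and does not preserve the edge $ab$.
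After possibly exchanging $a$ and $b$, the vertices are therefore $c$, $a = gc$, $b = g^2c$, and $d = g^3c$.
This gluing shows that $g$ preserves orientation.
By Lemma~\ref{Lem:Orbit} and the connectedness of $\cover{\calT}$, the element $g$ generates $G$.
If $G$ is infinite then $N$ is orientable with fundamental group $\ZZ$, so it is $S^2 \times S^1$.

Otherwise we identify the vertices with $\ZZ/p$.
Each tetrahedron has vertex set $\{h, h+1, h+2, h+3\}$ for a unique $h$.
Suppose that $p \geq 6$.
Then crossing a face changes $h$ by $0$ or $\pm 1$.
Regarded as integers, these changes sum to zero around each edge, since the tetrahedra there share a vertex and so $h$ stays among four consecutive values.
This gives a homomorphism $\ZZ/p \to \ZZ$ whose reduction modulo $p$ is the identity, which is absurd.

Thus $p = 5$, and $N$ is $L(5,1)$ or $L(5,2)$.
We must exclude the former.
Lift each tetrahedron so that its vertices are $0, 1, 2, 3$.
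Let $C$ be the sum of these lifts, oriented as in $S^3$.
A cyclic face $\phi$ glues either $012$ to $123$, or $013$ to $230$.
It contributes to $\bdy C$ the term
\[
\epsilon_\phi([123] - [012]) \quad \mbox{or} \quad \epsilon_\phi([013] - [023]),
\]
where $\epsilon_\phi = \pm 1$ is the sign of its tetrahedron $[0123]$ in $C$.
All other faces cancel, as they are not five-labelled.
The vertex labels give an equivariant map from $S^3$ to the boundary of the four-simplex.
Both actions are free, so the degree $n$ of this map is prime to five.
The image of $C$ is $n[0123]$.
Taking boundaries, we find that $\sum \epsilon_\phi = 2n \neq 0$.

The closure of $\phi$ in $N$ is an embedded M\"obius band.
One edge $x_\phi$ is isotopic to its core, and another edge $y_\phi$ is its boundary.
For the first gluing these are $01$ and $02$; for the second they are $02$ and $01$.
Each edge of $\calT$ has exactly one lift with vertices $01$ or $02$.
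Reading off these terms in $\bdy\bdy C = 0$ gives the formal identity
\begin{equation}
\label{Eqn:Cable}
\sum \epsilon_\phi (y_\phi - x_\phi) = 0.
\end{equation}

The preimage in $S^3$ of an edge is a knot, and that of $\phi$ is a M\"obius band.
The boundary $K$ of a M\"obius band is a two-strand cable of its core $K'$.
By Schubert~\cite{Schubert}, if $K$ is unknotted then so is $K'$; otherwise $K$ determines $K'$ and has larger genus.
In the latter case define $\ell(K) = \ell(K') + 1$.
Set $\ell = 0$ on all other knots.
Apply $\ell$ to \eqref{Eqn:Cable}.
Since $\sum \epsilon_\phi \neq 0$, there is a face $\phi$ for which both $y_\phi$ and $x_\phi$ have unknotted preimages.

The exteriors of these two edges are covered by solid tori, and so are solid tori.
Thus each edge is a core of a genus one splitting of $N$.
In $L(5,1)$ this splitting is unique up to isotopy~\cite{Bonahon}, and its two cores are homologous up to sign.
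But $[y_\phi] = \pm 2[x_\phi]$ in $H_1(N) = \ZZ/5$.
So $N$ is $L(5,2)$.
\end{proof}

\end{document}
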